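\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of F\"uredi's conjecture on friendly bisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferber, Kwan, Narayanan, Sah and Sawhney proved F\"uredi's conjecture that the
random graph $\GG(n,1/2)$ typically has a bisection in which all but $o(n)$
vertices have more neighbours on their own side than on the other. We give a
one-page proof, which also bounds the number of exceptional vertices by
$n^{3/4}\log n$. It uses only a symmetry of the random graph, the inequalities
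of Markov and Chebyshev, and the size of the middle binomial coefficient.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{bisection} of a graph splits its vertices into two sides that are equal
in size, up to one vertex. A vertex is \emph{friendly} if strictly more than
half of its neighbours lie on its own side. F\"uredi conjectured in 1988 that
almost every graph has a bisection in which almost every vertex is friendly
(see also~\cite[Problem~91]{Green}), and this was proved by Ferber, Kwan,
Narayanan, Sah and Sawhney~\cite{FKNSS}. The purpose of this note is to give a
short, self-contained proof of their theorem, in the following quantitative
form.

\begin{theorem}\label{thm:main}
Let $G\sim\GG(n,1/2)$. With high probability, there is a bisection of $G$ in
which all but at most $n^{3/4}\log n=o(n)$ vertices are friendly.
\end{theorem}

The proof in~\cite{FKNSS} exchanges batches of vertices between the two sides,
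and controls this process through asymptotic formulae for the number of graphs
with given degrees. Two further proofs have since been found, both based on
second moment calculations with numerically verified steps. Dandi, Gamarnik and
Zdeborov\'a~\cite{DGZ} work with sparse random graphs and pass to dense ones by
Lindeberg's method. Minzer, Sah and Sawhney~\cite{MSS} combine degree
enumeration with an isoperimetric inequality, and are able to make \emph{every}
vertex friendly. Both papers determine the best possible margin of
friendliness, which has order $\sqrt n$; we do not recover these stronger
results. For graphs of bounded degree and very sparse random graphs, Anastos,
Cooley, Kang and Kwan~\cite{ACKK} obtain analogues of F\"uredi's conjecture by
a simpler batch process.

\subsection*{Switching and cavities}
The difficulty in the problem is to keep the two sides equal in size. We deal
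with this by dropping the constraint and changing the objective. Give weight
$+1$ to each edge and $-1$ to each non-edge, and consider a partition, of any
shape, that maximises the total weight inside the two sides. Exchanging edges
with non-edges across a fixed cut preserves the distribution of $\GG(n,1/2)$,
and it follows that the optimal partition is \emph{uniformly random}. Its sides
therefore typically differ in size by only $O(\sqrt n)$, and a small set of
vertices, held in reserve, can make up the difference. This changes the margin
of a typical vertex by about $n^{1/4}$. On the other hand, comparing with the
optimal partition of the graph with one vertex deleted shows that a typical
vertex has a margin of order $\sqrt n$ to spare.

Both ingredients have a history. Our objective is the Hamiltonian of the
Sherrington--Kirkpatrick spin glass~\cite{SK} with $\pm1$ couplings, whose
relevance to friendly partitions is discussed in~\cite{DGZ,MSS}. The symmetry
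is known as Seidel switching in graph theory~\cite{vLS} and as gauge invariance
in physics~\cite{Toulouse}. Its closest earlier use that we know of is by
Dembo, Montanari and Sen~\cite[Section~2]{DMS}, who show that restricting the
Gaussian spin glass to balanced configurations hardly changes its ground state
energy. Deleting a vertex and then reinserting it is the basic step of the
cavity method~\cite{MPV}. Our contribution is to observe that these two ideas,
together with a reserve of vertices, already settle F\"uredi's conjecture.

\subsection*{Notation}
An event holds \emph{with high probability} if its probability tends to $1$ as
$n\to\infty$. We assume throughout that $n$ is large; it may have either
parity. Logarithms are natural, and $G[U]$ is the subgraph of $G$ induced by
$U$. A \emph{random sign} is a uniformly random element of $\{\pm1\}$. A sum
$Z$ of $N$ independent random signs has $\E Z^2=N$. It takes values of a single
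parity, each with probability at most
$2^{-N}\binom{N}{\lfloor N/2\rfloor}\le 1/\sqrt N$, so
\begin{equation}\label{eq:anti}
\PP(|Z-a|\le t)\le\frac{t+1}{\sqrt N}
\qquad\text{for all real $a$ and all $t\ge0$.}
\end{equation}

\subsection*{Organisation}
Section~\ref{sec:overview} states two lemmas and derives
Theorem~\ref{thm:main} from them, and Section~\ref{sec:lemmas} proves the
lemmas. The original proof in~\cite{FKNSS} also supplies an efficient
algorithm. In Section~\ref{sec:algorithm}, which is not needed for
Theorem~\ref{thm:main}, we show that a variant of our argument does so too.

\section{Proof overview}\label{sec:overview}

For distinct vertices $u,v$ of $G\sim\GG(n,1/2)$, put $s_{uv}=1$ if $uv$ is an
edge and $s_{uv}=-1$ otherwise; these $\binom n2$ variables are independent
random signs. Split the vertex set $V$, in advance, into a \emph{reserve} $R$
of size $r=\lceil\sqrt n\log n\rceil$ and a set $U$ of size $m=n-r$. For
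$x\in\{\pm1\}^U$ and $v\in U$, define
\[
H(x)=\sum_{\{u,w\}\subseteq U}s_{uw}x_ux_w
\qquad\text{and}\qquad
h_v(x)=x_v\sum_{u\in U\setminus\{v\}}s_{uv}x_u .
\]
Thus $h_v(x)$, the \emph{local field} at $v$, collects the terms of $H(x)$ that
involve $v$. Let $X$ be chosen uniformly at random from the maximisers of $H$,
without looking at the edges that meet $R$. We need two facts about $X$.

\begin{lemma}\label{lem:uniform}
The vector $X$ is uniformly distributed on $\{\pm1\}^U$.
\end{lemma}

\begin{lemma}\label{lem:cavity}
For each $v\in U$, we have $h_v(X)\ge|Z_v|$, where $Z_v$ is determined by
$G[U]$ and is distributed as a sum of $m-1$ independent random signs.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $X$ to a vector $Y\in\{\pm1\}^V$ for which $|\sum_{u\in V}Y_u|$ is as
small as possible, by a rule that depends only on $X$. Partition $V$ according
to the signs of $Y$. By Lemma~\ref{lem:uniform} and Chebyshev's inequality,
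$|\sum_{u\in U}X_u|\le r$ with probability at least $1-m/r^2=1-o(1)$. Since the
coordinates in $R$ can be given any of the sums $-r,-r+2,\dots,r$, we then have
$|\sum_{u\in V}Y_u|\le1$. So our partition is a bisection with high
probability.

For $v\in U$, let $\Delta(v)$ be the number of neighbours of $v$ on its own
side minus the number on the other side, and let
$W_v=Y_v\sum_{w\in R}s_{vw}Y_w$. Whenever the partition is a bisection, we have
\begin{equation}\label{eq:margin}
2\Delta(v)=\sum_{u\in V\setminus\{v\}}(s_{uv}+1)Y_uY_v
=h_v(X)+W_v+Y_v\sum_{u\in V}Y_u-1
\ge h_v(X)-|W_v|-2 .
\end{equation}
Call $v\in U$ \emph{bad} if $|Z_v|\le|W_v|+2$. By Lemma~\ref{lem:cavity}
and~\eqref{eq:margin}, if the partition is a bisection, then every vertex of
$U$ that is not bad is friendly.

The edges between $U$ and $R$ played no part in the choice of $Y$. Hence,
conditionally on $G[U]$ and $X$, the variable $W_v$ is a sum of $r$ independent
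random signs. In particular, $W_v$ is independent of $Z_v$, and
$\E|W_v|\le\sqrt r$. Applying~\eqref{eq:anti} to $Z_v$ conditionally on $W_v$
gives
\[
\PP(v\text{ is bad})\le\frac{\E|W_v|+3}{\sqrt{m-1}}
\le\frac{\sqrt r+3}{\sqrt{m-1}} .
\]
The expected number of vertices that are bad or lie in $R$ is therefore
$O(\sqrt{nr})=O(n^{3/4}\sqrt{\log n})$. By Markov's inequality, with high
probability there are at most $n^{3/4}\log n$ of them.
\end{proof}

\section{Properties of the maximiser}\label{sec:lemmas}

The first lemma follows from the switching symmetry. Below, products of vectors
are taken coordinatewise.

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
Fix $\sigma\in\{\pm1\}^U$, and let $H^\sigma$ be defined like $H$, with
$\sigma_u\sigma_ws_{uw}$ in place of $s_{uw}$. The new coefficients are again
independent random signs, so $H^\sigma$ has the same distribution as $H$. Since
$H^\sigma(\sigma x)=H(x)$ for all $x$, the vector $\sigma X$ is a uniformly
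random maximiser of $H^\sigma$. Thus $\sigma X$ has the same distribution as
$X$. This holds for every $\sigma$, so $X$ is uniform.
\end{proof}

For the second lemma, we compare $X$ with the vector obtained by optimising
without $v$ and then putting $v$ on its better side.

\begin{proof}[Proof of Lemma~\ref{lem:cavity}]
Write $H=H'+h_v$, so that $H'$ involves neither the coordinate $x_v$ nor the
edges at $v$. Let $z\in\{\pm1\}^{U\setminus\{v\}}$ be the lexicographically
first maximiser of $H'$, and put
\[
Z_v=\sum_{u\in U\setminus\{v\}}s_{uv}z_u .
\]
As $z$ is determined by $G[U\setminus\{v\}]$, it is independent of the edges at
$v$, so $Z_v$ is a sum of $m-1$ independent random signs. Now extend $z$ to $U$
by choosing $z_v\in\{\pm1\}$ with $z_vZ_v=|Z_v|$. Since $X$ maximises $H$ and
$z$ maximises $H'$, we have
\[
H'(X)+h_v(X)=H(X)\ge H(z)=H'(z)+|Z_v|\ge H'(X)+|Z_v| ,
\]
and so $h_v(X)\ge|Z_v|$.
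\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{An efficient algorithm}\label{sec:algorithm}

To obtain an algorithm, we replace the global maximiser of $H$ by a local one.
The switching argument still applies. In place of Lemma~\ref{lem:cavity} we use
a union bound, essentially the one in~\cite[Section~3]{FKNSS}, which leads to a
larger error term.

\begin{proposition}\label{prop:algorithm}
There is a randomised algorithm that takes $O(n^3)$ arithmetic operations and,
given $G\sim\GG(n,1/2)$, with high probability returns a bisection in which all
but $O(n/\log n)$ vertices are friendly.
\end{proposition}

\begin{proof}
Fix an ordering of $U$, and start from a uniformly random $x^0\in\{\pm1\}^U$
independent of $G$. As long as some vertex has negative local field, flip the
sign of the first such vertex. Each flip increases $H$ by at least $2$, and
$|H|\le n^2/2$, so there are at most $n^2/2$ flips. After each one, the local
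fields can be updated in $O(n)$ operations. Let $X$ now denote the final
vector, so that $h_v(X)\ge0$ for all $v\in U$. Extend $X$ to $Y$ as in
Section~\ref{sec:overview}, and return the corresponding partition.

Fix $\sigma\in\{\pm1\}^U$, and replace each $s_{uw}$ with $u,w\in U$ by
$\sigma_u\sigma_ws_{uw}$, and $x^0$ by $\sigma x^0$. This preserves the joint
distribution of $G[U]$ and $x^0$. It also preserves every local field along the
run, so the same vertices are flipped and the final vector is $\sigma X$. Hence
$X$ is uniform. As before, the partition is therefore a bisection with high
probability, in which case~\eqref{eq:margin} holds, and each $W_v$ is a sum of
$r$ independent random signs.

Put $t=n^{2/5}$. By Chebyshev's inequality,
$\PP(|W_v|+2>t)=O(n^{-3/10}\log n)$, so by Markov's inequality, with high
probability at most $n/\log n$ vertices $v\in U$ have $|W_v|+2>t$. In view
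of~\eqref{eq:margin}, it remains to show that with high probability fewer than
$k=\lceil20n/\log n\rceil$ vertices $v\in U$ have $0\le h_v(X)\le t$.

Fix $x\in\{\pm1\}^U$ and a set $T\subseteq U$ of size $k$. Conditionally on
$G[T]$, the variables $h_v(x)$ for $v\in T$ are independent, and each is a
constant plus a sum of $m-k$ independent random signs. By~\eqref{eq:anti}, the
probability that they all lie in $[0,t]$ is at most $(2n^{-1/10})^k$. Summing
over the at most $4^n$ choices of $x$ and $T$ bounds the probability of failure
by
\[
4^n(2n^{-1/10})^k\le4^n2^ke^{-2n}=o(1). \qedhere
\]
\end{proof}

\begin{thebibliography}{10}

\bibitem{ACKK}
M.~Anastos, O.~Cooley, M.~Kang and M.~Kwan,
\emph{Partitioning problems via random processes}, arXiv:2307.06453.

\bibitem{DGZ}
Y.~Dandi, D.~Gamarnik and L.~Zdeborov\'a,
\emph{Maximally-stable local optima in random graphs and spin glasses: phase
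transitions and universality}, arXiv:2305.03591.

\bibitem{DMS}
A.~Dembo, A.~Montanari and S.~Sen,
\emph{Extremal cuts of sparse random graphs},
Ann. Probab. \textbf{45} (2017), 1190--1217.

\bibitem{FKNSS}
A.~Ferber, M.~Kwan, B.~Narayanan, A.~Sah and M.~Sawhney,
\emph{Friendly bisections of random graphs},
Comm. Amer. Math. Soc. \textbf{2} (2022), 380--416.

\bibitem{Green}
B.~Green, \emph{100 open problems}, manuscript.

\bibitem{vLS}
J.~H.~van Lint and J.~J.~Seidel,
\emph{Equilateral point sets in elliptic geometry},
Indag. Math. \textbf{28} (1966), 335--348.

\bibitem{MPV}
M.~M\'ezard, G.~Parisi and M.~A.~Virasoro,
\emph{Spin glass theory and beyond}, World Scientific, 1987.

\bibitem{MSS}
D.~Minzer, A.~Sah and M.~Sawhney,
\emph{On perfectly friendly bisections of random graphs}, arXiv:2305.03543.

\bibitem{SK}
D.~Sherrington and S.~Kirkpatrick,
\emph{Solvable model of a spin-glass},
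Phys. Rev. Lett. \textbf{35} (1975), 1792--1796.

\bibitem{Toulouse}
G.~Toulouse,
\emph{Theory of the frustration effect in spin glasses: I},
Commun. Phys. \textbf{2} (1977), 115--119.

\end{thebibliography}

\end{document}
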